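\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\X}{\mathbf X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Muskat problem with a nonlinear Darcy law]{Global well-posedness and gradient estimates for the one-phase Muskat problem with a nonlinear Darcy law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{One-phase Muskat problem, Non-Newtonian Hele-Shaw flow, $p$-Laplacian, Global gradient estimates, Waiting time}
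\subjclass[2020]{35R35, 35Q35, 35J92, 76S05, 76D27, 47H06}

\begin{abstract}
We study the motion under gravity of a periodic free surface $y=h(x,t)$, $x\in\T$, $d\ge1$, when the velocity of the fluid is $-\nabla F(\nabla\Phi)$ and $\Phi$ is the hydraulic head. The function $F$ is convex, of class $C^1$, and has $p$-growth, $1<p<\infty$. No strict convexity or isotropy is required, so the power, Forchheimer and yield-stress laws are included. We prove that every $h_0\in W^{1,p}(\T)\cap L^\infty(\T)$ generates a unique global strong solution. The flow is a contraction in every $L^q(\T)$, and
\[
\|\nabla h(t)\|_{r}\le\|\nabla h_0\|_{r}\qquad\text{for all $t>0$ and $1\le r\le\infty$}.
\]
Every solution tends to an equilibrium. For a shear-thickening power law, $p<2$, a Lipschitz surface becomes flat in finite time. For a yield-stress fluid the equilibria are the surfaces that do not exceed an explicit angle of repose. For the power law we also show that $\sqrt{(p-1)/d}$ is the critical slope for the waiting time of a conical crest.
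\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the free boundary problem
\begin{equation}\label{eq:main}
\begin{split}
&\dv A(\nabla\Phi)=0\quad\text{in }\Omega_{h(t)}=\{(x,y)\in\T\times\R:\ y<h(x,t)\},\\
&\Phi=y,\qquad \partial_th+A(\nabla\Phi)\cdot(-\nabla h,1)=0\quad\text{on }\{y=h(x,t)\},\\
&h(x,0)=h_0(x)\quad\text{in }\T,
\end{split}
\end{equation}
with no flux at $y=-\infty$. It describes a fluid which moves under gravity in a porous medium or in a vertical Hele-Shaw cell. The function $\Phi$ is the hydraulic head, $P=\Phi-y$ is the pressure, and $-A(\nabla\Phi)$ is the velocity. The filtration law has the form $A=\nabla F$ with a convex function $F$.

Darcy's law corresponds to $F(\xi)=\frac12|\xi|^2$. It does not apply to non-Newtonian fluids or to flows with appreciable inertia, and its usual substitutes are
\begin{equation}\label{eq:examples}
F(\xi)=\frac{|\xi|^p}{p},\qquad
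F(\xi)=\sup_{v}\Big(\xi\cdot v-\frac{\alpha|v|^2}{2}-\frac{\beta|v|^3}{3}\Big),\qquad
F(\xi)=\frac{(|\xi|-\gamma)_+^p}{p}
\end{equation}
with $\alpha,\beta,\gamma>0$. These are the power law, Forchheimer's law, and a law with a yield threshold. In the first case the equation for $\Phi$ is degenerate or singular at the state of rest. In the third it loses ellipticity on a whole ball of gradients, and $h$ does not determine $\Phi$.

For Darcy's law, \eqref{eq:main} is the one-phase Muskat problem. Local well-posedness in subcritical Sobolev spaces was proved in \cite{AMS,NP}, and \cite{AMS} contains several Lyapunov functionals. Dong, Gancedo and Nguyen \cite{DGN1,DGN2} constructed global solutions for arbitrary Lipschitz data when $d=1,2$, using layer potentials for existence and viscosity solutions for uniqueness. Viscosity solutions in all dimensions are studied in \cite{STT}. The work closest to ours is that of Alazard and Koch \cite{AK}. They construct a semi-flow for very rough data in every dimension, prove an $L^1$ stability estimate, deduce from it that all the norms $\|\nabla h(t)\|_r$ decrease, and study eventual regularity and waiting times. Their semi-flow is obtained from an obstacle problem for the time integral of the pressure. On the persistence of acute corners we also refer to \cite{KLV,APW}.

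Much less is known for nonlinear laws. Hele-Shaw flows of power-law fluids were investigated by Aronsson and Janfalk \cite{AJ}. Weak solutions of the related evolution dam problem, in which the fluid is described by a saturation function, are constructed in \cite{Lya}. A theory of viscosity solutions for graph flows of Hele-Shaw type, which admits certain nonlinear operators, is developed in \cite{CGS}. We know of no theorem that gives unique global strong solutions of \eqref{eq:main} for any of the nonlinear laws \eqref{eq:examples}, even for $d=1$ and smooth $h_0$. Neither layer potentials nor integration of the pressure in time can be used for these laws. The present paper answers the following question:

\begin{quote}
\centering
{\it does the global theory of the one-phase Muskat problem survive when Darcy's law is replaced by a nonlinear, possibly degenerate, law?}
\end{quote}

We show that it does for every nonnegative convex $F\in C^1$ of $p$-growth with $F(0)=0$. If $h_0\in W^{1,p}(\T)\cap L^\infty(\T)$, then \eqref{eq:main} has exactly one global solution which satisfies the kinematic condition almost everywhere, and
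\begin{equation}\label{eq:summary}
\begin{split}
\text{(a)}&\quad \|h_1(t)-h_2(t)\|_q\le\|h_1(0)-h_2(0)\|_q\quad\text{for any two solutions and }1\le q\le\infty,\\
\text{(b)}&\quad \|\nabla h(t)\|_r\le\|\nabla h_0\|_r\quad\text{for }1\le r\le\infty,\\
\text{(c)}&\quad \partial_th\in L^\infty(0,\infty;L^s(\T)),\quad \tfrac1s=1-\tfrac1p+\tfrac1r,\quad\text{if }\nabla h_0\in L^r(\T),\ r\ge p.
\end{split}
\end{equation}

We point out two aspects of this result. First, there is no smallness condition, and for $p\le d$ the initial surface need not be continuous. Second, although \eqref{eq:summary} has the same form for all laws, the behaviour of the solutions depends strongly on $F$. The surface may flatten algebraically, exponentially or in finite time, or converge to a profile which is not flat. The critical opening of a crest depends on $p$. We claim novelty only for nonlinear laws.

The paper is arranged as follows. Section \ref{sec:prelim} defines the flux through a rough surface and states the theorems. In Section \ref{sec:flux} we prove an identity of Rellich type for this flux and an inequality between the fluxes through two surfaces. Section \ref{sec:scheme} treats an implicit time discretization, and the theorems are proved in Section \ref{sec:proofs}. Two approximation results are proved in Appendix \ref{sec:app}.

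\section{Preliminaries, assumptions and results}\label{sec:prelim}

\subsection{The function spaces}
Let $\T=\R^d/\mathbb Z^d$, $d\ge1$, and $\cC=\T\times\R$. A \emph{slab} is a set $\T\times(a,b)$ with finite $a,b$. Fix $p\in(1,\infty)$ and put
\[
\X=W^{1,p}(\T)\cap L^\infty(\T).
\]
We write $h_k\Rightarrow h$ if the functions $h_k\in\X$ are bounded in $L^\infty(\T)$, converge to $h$ in $L^1(\T)$, and $|\nabla h_k|^p$ are equi-integrable. In this case $h\in\X$. The mollifications of any $h\in\X$ converge to $h$ in this sense. We shall use the following consequence of Egorov's theorem:
\begin{equation}\label{eq:product}
g_k\rightharpoonup g\ \text{in }L^1,\quad v_k\to v\ \text{in measure},\quad \sup_k\|v_k\|_\infty<\infty
\quad\Longrightarrow\quad \int g_kv_k\to\int gv .
\end{equation}
For $h\in L^\infty(\T)$ we set $\Omega_h=\{(x,y)\in\cC: y<h(x)\}$ and
\[
\cK_h=\{\Psi\in W^{1,p}_{loc}(\cC):\ \Psi=y\ \text{a.e. in }\cC\setminus\Omega_h\}.
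\]

\subsection{Assumptions and notation}
A \emph{law} is a convex function $F\in C^1(\R^{d+1})$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:H}
F\ge0,\qquad F(0)=0,\qquad \Lambda^{-1}|\xi|^p-\Lambda\le F(\xi)\le\Lambda(1+|\xi|^p).
\end{equation}
Then $A=\nabla F$ vanishes on $\{F=0\}$ and $|A(\xi)|\le C(1+|\xi|^{p-1})$. All the functions \eqref{eq:examples} are laws, the second one with $p=3/2$.

\textbf{Notation.} We write $z=(x,y)$, $e=(0,1)\in\R^d\times\R$, $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and $p'=p/(p-1)$. The graph of $h$ is $\Gamma_h$, and $N_h=(-\nabla h,1)$. Norms $\|\cdot\|_q$ and integrals in $dx$ are taken over $\T$ unless a set is indicated, and $\bar h=\int h\,dx$. Suprema and infima are essential. The letters $c,C$ denote positive constants which may change from one occurrence to the next.

For $h\in L^\infty(\T)$ let
\[
E(h)=\inf_{\Psi\in\cK_h}\int_{\Omega_h}F(\nabla\Psi)\,dz .
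\]

\begin{lemma}\label{le:potential}
The infimum is finite and is attained at a function $\Phi$ with $\inf h\le\Phi\le\sup h$ in $\Omega_h$. The field $A(\nabla\Phi)$ is the same for all minimizers, and
\begin{equation}\label{eq:EL}
\int_{\Omega_h}A(\nabla\Phi)\cdot\nabla\phi\,dz=0
\end{equation}
for every compactly supported $\phi\in W^{1,p}(\cC)$ which vanishes a.e. outside $\Omega_h$.
\end{lemma}

\begin{proof}
The function $\max\{y,\inf h\}$ has finite energy. Replacing $\Psi$ by
\[
\max\{\inf h,\min\{\Psi,\max\{y,\sup h\}\}\}
\]
preserves $\cK_h$ and does not increase the energy. A minimizing sequence truncated in this way is bounded in $W^{1,p}$ on every slab, and its weak limit is a minimizer. For two minimizers, $F$ is affine at almost every point on the segment joining their gradients. Since $F$ is convex and $C^1$, the map $A$ takes the same value at both ends. Finally, \eqref{eq:EL} is the Euler--Lagrange equation.
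\end{proof}

We call such a $\Phi$ a \emph{potential} of $h$. The flux through $\Gamma_h$ is the distribution
\begin{equation}\label{eq:G}
\la G(h),\varphi\ra=\int_{\Omega_h}A(\nabla\Phi)\cdot\nabla\big(\varphi(x)\chi(y)\big)\,dz,\qquad\varphi\in C^\infty(\T),
\end{equation}
where $\chi$ is smooth, equals $1$ on $[\inf h,\infty)$ and vanishes near $-\infty$. By \eqref{eq:EL} it does not depend on $\chi$. The map $G$ commutes with horizontal translations, and $G(h+c)=G(h)$, $G(c)=0$ for constants $c$. If $h$ and $\Phi$ are $C^1$ up to a part of $\Gamma_h$, then $G(h)=A(\nabla\Phi)\cdot N_h$ on that part. We shall see that $G(h)\in L^1(\T)$ for every $h\in\X$.

\begin{definition}\label{def:sol}
A function $h$ is a strong solution of \eqref{eq:main} if
\begin{enumerate}
\item $h\in W^{1,1}(0,T;L^1(\T))\cap L^\infty(\T\times(0,T))$ for every $T>0$, and $h(t)\in\X$ for a.e. $t$;
\item $\partial_th+G(h)=0$ a.e. in $\T\times(0,\infty)$;
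\item $h(0)=h_0$.
\end{enumerate}
\end{definition}

\subsection{Regularized problem}
A law is \emph{regular} if it is of class $C^\infty$ and
\begin{equation}\label{eq:regular}
c\la\xi\ra^{p-2}I\le D^2F(\xi)\le C\la\xi\ra^{p-2}I .
\end{equation}
Let $F$ be regular and $h$ smooth. Then the potential is unique. It is locally $C^{1,\alpha}$ up to $\Gamma_h$ by the boundary regularity theorem for bounded solutions of equations with the structure \eqref{eq:regular} \cite[Theorem 1]{Lie}, and hence smooth in $\overline\Omega_h$ by Schauder theory. We derive all estimates in this setting and transfer them by means of two propositions, which are proved in Appendix \ref{sec:app}.

\begin{proposition}\label{pro:approx}
For every law $F$ there are regular laws $F_k$, satisfying \eqref{eq:H} with a common constant, such that
\begin{equation}\label{eq:Fk}
\sup_\xi\ \la\xi\ra^{-p}|F_k(\xi)-F(\xi)|\to0 .
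\end{equation}
\end{proposition}

\begin{proposition}\label{pro:stab}
Let $F_k$, $F$ be laws satisfying \eqref{eq:Fk}, and let $E_k$, $G_k$ correspond to $F_k$. If $h_k\Rightarrow h$, then $E_k(h_k)\to E(h)$ and $G_k(h_k)\to G(h)$ in the sense of distributions.
\end{proposition}

\subsection{Main results}
In the first three theorems $F$ is an arbitrary law and $h_0\in\X$.

\begin{theorem}[Global well-posedness]\label{th:1}
Problem \eqref{eq:main} has a unique strong solution. For every $t\ge0$ it satisfies $h(t)\in\X$, $\inf h_0\le h(t)\le\sup h_0$ and $\bar h(t)=\bar h_0$. For any two solutions and any convex $\psi:\R\to\R$, the function
\[
t\mapsto\int\psi\big(h_1(t)-h_2(t)\big)\,dx
\]
is nonincreasing. In particular, the flow preserves order and is a contraction in $L^q(\T)$, $1\le q\le\infty$.
\end{theorem}

\begin{theorem}[Gradient estimates]\label{th:2}
For every convex $\psi:\R\to\R$ and every $\theta\in\R^d$, the integral $\int\psi(\theta\cdot\nabla h(t))\,dx$ is nonincreasing in $t$. So are the norms $\|\nabla h(t)\|_r$, $1\le r\le\infty$, and the area $\int\la\nabla h(t)\ra\,dx$. If $\nabla h_0\in L^r(\T)$ with $p\le r\le\infty$, then for a.e. $t$
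\begin{equation}\label{eq:ht}
\|\partial_th(t)\|_s\le C\,(1+\|\nabla h_0\|_p)^{p-1}(1+\|\nabla h_0\|_r),\qquad\frac1s=\frac1{p'}+\frac1r,
\end{equation}
with $C=C(d,p,\Lambda)$. Moreover, $\|\partial_th(t)\|_q\le\|G(h_0)\|_q$ for $1<q\le\infty$ and a.e. $t$.
\end{theorem}

\begin{theorem}[Large-time behaviour]\label{th:3}
As $t\to\infty$, the solution converges in $L^2(\T)$ to an equilibrium, that is, to a function $h_\infty\in\X$ with $G(h_\infty)=0$.
\begin{itemize}
\item[(i)] Let $F(\xi)\ge c|\xi|^q$ for $|\xi|\le1$, with some $q>1$. Then $h_\infty=\bar h_0$, and
\[
\|h(t)-\bar h_0\|_2\le Ct^{-1/(q-2)}\quad\text{if }q>2,\qquad
\|h(t)-\bar h_0\|_2\le Ce^{-ct}\quad\text{if }q=2 .
\]
If $q<2$ and $h_0$ is Lipschitz, then $h(t)\equiv\bar h_0$ after a finite time.
\item[(ii)] Let $\{F=0\}=\{|\xi|\le\gamma\}$ with $0<\gamma<1$. Then $h\in\X$ is an equilibrium if and only if $\|\nabla h\|_\infty\le\gamma/\sqrt{1-\gamma^2}$.
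\end{itemize}
\end{theorem}

For the power law we have $G\le1$, so the surface never descends faster than with the free-fall speed $1$. The next theorem determines when a crest moves with exactly this speed.

\begin{theorem}[Conical crests]\label{th:4}
Let $F(\xi)=|\xi|^p/p$, let $h_0$ be Lipschitz, and put $\sigma_*=\sqrt{(p-1)/d}$.
\begin{itemize}
\item[(i)] Suppose that $h_0(x)\le h_0(0)-\sigma|x|$ near $x=0$, where $\sigma>\sigma_*$. Then for every $\sigma'\in(\sigma_*,\sigma)$ there are $t_0,\rho>0$ such that
\[
h(0,t)=h_0(0)-t,\qquad h(x,t)\le h(0,t)-\sigma'|x|\qquad\text{for }0\le t\le t_0,\ |x|\le\rho .
\]
\item[(ii)] Suppose that $h_0(x)\ge h_0(0)-\sigma|x|$ near $x=0$, where $0<\sigma<\sigma_*$. Then $h(0,t)>h_0(0)-t$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{remark}
By Theorem \ref{th:4}\,{\rm(i)}, Lipschitz data need not produce $C^1$ solutions. We do not decide the case $\sigma=\sigma_*$, nor whether smooth data stay smooth. Continuous dependence is asserted in $L^q$ and not in the norm of $W^{1,p}$. The infinite depth is used through the identity $G(h+c)=G(h)$.
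\end{remark}

\begin{corollary}
For the power law and $h_0\in C^{1,\alpha}(\T)$, the solution is Lipschitz continuous in $\T\times[0,\infty)$.
\end{corollary}

Indeed, $G(h_0)$ is bounded by \cite[Theorem 1]{Lie}, and Theorem \ref{th:2} applies with $r=q=\infty$.

The proofs rest on two properties of $G$. The first is an identity of Rellich type, which bounds the velocity on $\Gamma_h$ in terms of $\|\nabla h\|_p$ and does not involve the ellipticity of the law. For Darcy's law, Rellich estimates are used in \cite{DGN1,DGN2,AA}. The second is the inequality
\[
\int_{\{h_1>h_2\}}\big(G(h_1)-G(h_2)\big)\,dx\ge0 .
\]
It makes $G$ completely accretive in the sense of B\'enilan and Crandall \cite{BC}, and it replaces the $L^1$ estimate of \cite{AK}. Its proof uses truncations of the difference of the pressures, in the spirit of the uniqueness theory for the dam problem \cite{Car}. For local equations of $p$-Laplace type, the integrability of the initial gradient can be propagated by pairing the equation with the $r$-Laplacian of the solution, see \cite{AS}. Applied to $h$ and its translates, the above inequality is a difference version of that pairing (Remark \ref{rem:r}). Together, the two properties confine the approximate solutions to a compact set on which $G$ is weakly continuous.

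\section{Estimates involving the flux through the surface}\label{sec:flux}
In Subsections \ref{ss:green}--\ref{ss:two} the law is regular and the surfaces are smooth. By \eqref{eq:regular}, $F(\xi)$ is comparable to $\la\xi\ra^{p-2}|\xi|^2$, and $|A(\xi)|\le C\la\xi\ra^{p-2}|\xi|$. Hence
\begin{equation}\label{eq:doubling}
F(\xi\pm\eta)+|A(\xi)|\,|\eta|\le C\big(F(\xi)+F(\eta)\big).
\end{equation}
It follows that \eqref{eq:EL} holds for every $\phi\in W^{1,p}_{loc}(\cC)$ which vanishes outside $\Omega_h$ and satisfies $\int F(\nabla\phi)\,dz<\infty$.

\subsection{Green's formula}\label{ss:green}
Recall that $\Phi=y$ above $\Gamma_h$. Thus the pressure $P=\Phi-y$ is continuous in $\cC$ and vanishes above $\Gamma_h$.

\begin{lemma}\label{le:green}
We have $P\ge0$. The interior trace of $\nabla\Phi$ on $\Gamma_h$ equals $e-aN_h$ with $a\ge0$, and
\[
m:=A(e)\cdot N_h-G(h)\ge0 .
\]
If $\phi\in W^{1,p}_{loc}(\cC)$ and $\int_{\Omega_h}F(\nabla\phi)\,dz<\infty$, then
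\begin{equation}\label{eq:green}
\int_{\Omega_h}A(\nabla\Phi)\cdot\nabla\phi\,dz=\int G(h)\,\phi(x,h(x))\,dx .
\end{equation}
If in addition $\phi$ vanishes for large $y$, then
\begin{equation}\label{eq:green2}
\int_{\cC}A(\nabla\Phi)\cdot\nabla\phi\,dz=-\int m\,\phi(x,h(x))\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi=(y-\Phi)_+$ is supported in $\{\min h\le y\le h\}$. Therefore $\int A(e)\cdot\nabla\phi\,dz=0$, and \eqref{eq:EL} gives $\int(A(e)-A(\nabla\Phi))\cdot\nabla\phi\,dz=0$. By strict monotonicity $\phi=0$, that is, $P\ge0$. Since $P=0$ on $\Gamma_h$, we have $\nabla P=-aN_h$ there with $a\ge0$. If $a=0$, then $m=0$. Otherwise $m\ge0$ because
\[
am=(A(e)-A(\nabla\Phi))\cdot(e-\nabla\Phi)\ge0 .
\]
To obtain \eqref{eq:green}, take $\chi$ as in \eqref{eq:G}, apply \eqref{eq:EL} to $(1-\chi)\phi$, and apply the divergence theorem to $\chi\phi$. Adding the integral of $A(e)\cdot\nabla\phi$ over $\{y>h\}$ gives \eqref{eq:green2}.
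\end{proof}

The choices $\phi=1$ and $\phi=\Phi$ in \eqref{eq:green} yield
\begin{equation}\label{eq:mass}
\int G(h)\,dx=0,\qquad \int G(h)h\,dx=\int_{\Omega_h}A(\nabla\Phi)\cdot\nabla\Phi\,dz\ge E(h).
\end{equation}

\subsection{An identity of Rellich type}
Let $F^*$ be the convex conjugate of $F$, and let $V(x)$ be the interior trace of $A(\nabla\Phi)$ at $(x,h(x))$. Thus $G(h)=V\cdot N_h$.

\begin{lemma}\label{le:rellich}
We have
\begin{equation}\label{eq:rellich}
\int F^*(V)\,dx=\int V\cdot(\nabla h,0)\,dx .
\end{equation}
Consequently, $\|V\|_{p'}\le C(1+\|\nabla h\|_p)^{p-1}$ with $C=C(d,p,\Lambda)$.
\end{lemma}

\begin{proof}
The field $W=F(\nabla\Phi)e-\Phi_yA(\nabla\Phi)$ is divergence free in $\Omega_h$, and it is integrable by \eqref{eq:doubling}. Its flux through $\{y=c\}$ does not depend on $c<\min h$, so this flux is zero. Hence $\int W\cdot N_h\,dx=0$ on $\Gamma_h$. There $\Phi_y=1-a$ and $aN_h=e-\nabla\Phi$, which gives
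\[
\Phi_y\,V\cdot N_h=V\cdot N_h-V\cdot(e-\nabla\Phi)=V\cdot\nabla\Phi-V\cdot(\nabla h,0).
\]
Since $V\cdot\nabla\Phi-F(\nabla\Phi)=F^*(V)$, we obtain \eqref{eq:rellich}. By Young's inequality,
\[
V\cdot(\nabla h,0)\le\tfrac12F^*(V)+\tfrac12F(2\nabla h,0),
\]
so that $\int F^*(V)\,dx\le\int F(2\nabla h,0)\,dx$. The upper bound in \eqref{eq:H} implies $F^*(V)\ge c|V|^{p'}-\Lambda$, and the estimate follows.
\end{proof}

\subsection{An inequality for two surfaces}\label{ss:two}

\begin{lemma}\label{le:two}
For every continuous nondecreasing $\vartheta:\R\to\R$,
\begin{equation}\label{eq:accr}
\int\big(G(h_1)-G(h_2)\big)\,\vartheta(h_1-h_2)\,dx\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_i,P_i,m_i$ correspond to $h_i$, and put $A_i=A(\nabla\Phi_i)$ and $U=\{h_1>h_2\}$. For $\epsilon>0$ set
\[
\phi_\epsilon=\min\{1,\epsilon^{-1}(P_1-P_2)_+\},\qquad D_\epsilon=\int_\cC(A_1-A_2)\cdot\nabla\phi_\epsilon\,dz .
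\]
The integrand of $D_\epsilon$ is nonnegative because $A$ is monotone. By \eqref{eq:doubling}, $\phi_\epsilon$ is admissible in \eqref{eq:green2} for both surfaces. It vanishes on and above $\Gamma_{h_1}$, and in particular at the points $(x,h_2(x))$ with $x\notin U$. Therefore
\begin{equation}\label{eq:upper}
D_\epsilon=\int m_2\,\phi_\epsilon(x,h_2(x))\,dx\le\int_Um_2\,dx .
\end{equation}

To bound $D_\epsilon$ from below, take $\zeta\in C_c^\infty(\{y>h_2\})$ with $0\le\zeta\le1$. On the support of $\zeta$ we have $P_2=0$ and $A_2=A(e)$. Since $\zeta\phi_\epsilon$ has compact support and vanishes on $\Gamma_{h_1}$, formula \eqref{eq:green2} gives $\int(A_1-A(e))\cdot\nabla(\zeta\phi_\epsilon)\,dz=0$. Thus
\[
D_\epsilon\ge\int_\cC\zeta\,(A_1-A(e))\cdot\nabla\phi_\epsilon\,dz=-\int_\cC\phi_\epsilon\,(A_1-A(e))\cdot\nabla\zeta\,dz .
\]
On the support of $\zeta$, the function $\phi_\epsilon$ tends to the indicator of $\{P_1>0\}$ as $\epsilon\to0$. Moreover, $A_1=A(e)$ a.e. on $\{P_1=0\}$. Using \eqref{eq:green2} once more, we find
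\[
\liminf_{\epsilon\to0}D_\epsilon\ge-\int_\cC(A_1-A(e))\cdot\nabla\zeta\,dz=\int m_1\,\zeta(x,h_1(x))\,dx .
\]
Let $\zeta$ increase to the indicator of $\{y>h_2\}$. In view of \eqref{eq:upper}, $\int_Um_1\,dx\le\int_Um_2\,dx$. Also $\int_U(N_{h_1}-N_{h_2})\,dx=0$, because $\int\nabla(h_1-h_2)_+\,dx=0$. Hence
\[
\int_U\big(G(h_1)-G(h_2)\big)\,dx\ge0 .
\]

Since $G(h_2+c)=G(h_2)$, the same inequality holds on $\{h_1-h_2>c\}$ for every $c\in\R$. Integrate it against $d\vartheta(c)$ over $(c_0,\infty)$, where $c_0<\min(h_1-h_2)$. The constant $\vartheta(c_0)$ contributes nothing by \eqref{eq:mass}, and \eqref{eq:accr} follows.
\end{proof}

\subsection{General laws and rough surfaces}

\begin{proposition}\label{pro:G}
Let $F$ be any law and $h\in\X$.
\begin{itemize}
\item[(a)] $G(h)\in L^1(\T)$, and for measurable $S\subset\T$
\begin{equation}\label{eq:equi}
\int_S|G(h)|\,dx\le C(1+\|\nabla h\|_p)^{p-1}\|N_h\|_{L^p(S)} .
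\end{equation}
If $p\le r\le\infty$ and $1/s=1/p'+1/r$, then $\|G(h)\|_s\le C(1+\|\nabla h\|_p)^{p-1}\|N_h\|_r$.
\item[(b)] If $h_k\Rightarrow h$, then $G(h_k)\rightharpoonup G(h)$ in $L^1(\T)$.
\item[(c)] $\int G(h)\,dx=0$, $\int G(h)h\,dx\ge E(h)$, and $G(h)\le A(e)\cdot N_h$ a.e.
\item[(d)] Inequality \eqref{eq:accr} holds for all $h_1,h_2\in\X$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $F_k$ from Proposition \ref{pro:approx}, and let $h_k$ be mollifications of $h$. We have $|G_k(h_k)|\le|V_k||N_{h_k}|$. By Lemma \ref{le:rellich} and H\"older's inequality, $G_k(h_k)$ satisfies the bounds in (a) with $h_k$ in place of $h$ and with a constant independent of $k$. Since $h_k\to h$ in $W^{1,p}$, the functions $G_k(h_k)$ are equi-integrable. By Proposition \ref{pro:stab} and the Dunford--Pettis theorem, they converge weakly in $L^1$ to $G(h)$. This proves (a).

Statements (c) and (d) follow in the limit from Lemma \ref{le:green}, \eqref{eq:mass} and Lemma \ref{le:two}, with the help of \eqref{eq:product} and the convergence $E_k(h_k)\to E(h)$. Statement (b) follows from \eqref{eq:equi} and Proposition \ref{pro:stab} with $F_k=F$.
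\end{proof}

\begin{remark}\label{rem:r}
Let $h\in C^2(\T)$ and $r\ge2$. In \eqref{eq:accr} take $h_1=h(\cdot+\tau\theta)$, $h_2=h$ and $\vartheta(s)=|s|^{r-2}s$. Move the difference to the second factor, divide by $\tau^r$, let $\tau\to0$, and average over the unit vectors $\theta$. The result is
\[
-\int G(h)\,\dv\big(|\nabla h|^{r-2}\nabla h\big)\,dx\ge0 .
\]
Below we work with the differences themselves, since they make sense for rough $h$.
\end{remark}

\section{Uniform estimates for the time-discrete problem}\label{sec:scheme}

\subsection{The stationary problem}
We first impose a constraint on the slope and then show that it is inactive. This device is due to Hartman and Stampacchia \cite{HS}.

\begin{lemma}\label{le:resolvent}
For every $\tau>0$ and every Lipschitz function $g$ there is a Lipschitz function $h$ such that
\begin{equation}\label{eq:res}
h+\tau G(h)=g,\qquad\min g\le h\le\max g .
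\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=\|\nabla g\|_\infty$ and fix $L>\ell$ and $M>\|g\|_\infty$. The set $\mathcal B=\{k:\|\nabla k\|_\infty\le L,\ \|k\|_\infty\le M\}$ is convex and compact in $C(\T)$. The function
\[
J(h,k)=\int\big(h+\tau G(h)-g\big)(h-k)\,dx
\]
is affine in $k$ and vanishes for $k=h$. By Proposition \ref{pro:G}\,(b) it is continuous in $h\in\mathcal B$. Ky Fan's inequality \cite{Fan} states that under these conditions some $h\in\mathcal B$ satisfies
\begin{equation}\label{eq:VI}
J(h,k)\le0\qquad\text{for all }k\in\mathcal B .
\end{equation}

Take $k=\min\{h,c\}$ with $c=\max g$. Since $\int G(h)(h-c)_+\,dx\ge0$ by \eqref{eq:accr}, we obtain $\int(h-c)_+^2\,dx\le0$. In the same way $h\ge\min g$. Thus $\|h\|_\infty<M$, and by convexity \eqref{eq:VI} holds for all $k$ with $\|\nabla k\|_\infty\le L$.

For $b\in\R^d$, the function $\tilde h=h(\cdot+b)+\ell|b|$ solves the same variational inequality with the datum $\tilde g=g(\cdot+b)+\ell|b|\ge g$. Let $w=(h-\tilde h)_+$. Use $k=h-w=\min\{h,\tilde h\}$ in the inequality for $h$, and $k=\tilde h+w=\max\{h,\tilde h\}$ in the inequality for $\tilde h$. The sum is
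\[
\int w^2\,dx+\tau\int\big(G(h)-G(\tilde h)\big)w\,dx\le\int(g-\tilde g)w\,dx\le0 .
\]
By \eqref{eq:accr}, $w=0$. As $b$ is arbitrary, $\|\nabla h\|_\infty\le\ell<L$. We may therefore take $k=h\pm\epsilon\varphi$ with any smooth $\varphi$ and small $\epsilon$, which proves \eqref{eq:res}.
\end{proof}

\subsection{The implicit scheme}
Let $h_0\in\X$ and $\tau>0$. Let $h^0$ be the mollification of $h_0$ at scale $\tau$. Lemma \ref{le:resolvent} defines Lipschitz functions $h^j$ by
\begin{equation}\label{eq:scheme}
h^j+\tau G(h^j)=h^{j-1},\qquad j\ge1 .
\end{equation}
Denote by $\mathcal S$ the set of $k\in\X$ such that $\inf h_0\le k\le\sup h_0$ and
\[
\int(|\partial_ik|-n)_+^p\,dx\le\int(|\partial_ih_0|-n)_+^p\,dx\qquad\text{for all }n\ge0,\ 1\le i\le d .
\]
The functions $|\nabla k|^p$, $k\in\mathcal S$, are equi-integrable. By Rellich's theorem and weak lower semicontinuity, $\mathcal S$ is convex and compact in $L^1(\T)$. On $\mathcal S$, convergence in $L^1$ implies the convergence $\Rightarrow$.

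\begin{lemma}\label{le:uniform}
All the functions $h^j$ belong to $\mathcal S$, and $\|h^j-h^{j-1}\|_1\le C\tau$ with $C$ independent of $j$ and $\tau$.
\end{lemma}

\begin{proof}
The pointwise bounds follow from \eqref{eq:res}. Fix $i$ and $\epsilon>0$, and let $w^j(x)=\epsilon^{-1}(h^j(x+\epsilon e_i)-h^j(x))$. The translates of $h^j$ also satisfy \eqref{eq:scheme}. Hence, for convex $\psi\in C^1(\R)$, inequality \eqref{eq:accr} gives
\[
\int\big(\psi(w^j)-\psi(w^{j-1})\big)\,dx\le\int\psi'(w^j)(w^j-w^{j-1})\,dx\le0 .
\]
By Jensen's inequality, $\int\psi(w^0)\,dx\le\int\psi(\partial_ih_0)\,dx$. Take $\psi(s)=(|s|-n)_+^p$ and let $\epsilon\to0$ to see that $h^j\in\mathcal S$. The last assertion follows from \eqref{eq:scheme} and \eqref{eq:equi}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:1}}
Let $\hat h_\tau$ be the piecewise linear function of $t$ with $\hat h_\tau(j\tau)=h^j$, and let $h_\tau(t)=h^j$ for $(j-1)\tau<t\le j\tau$. Then
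\[
\hat h_\tau(t)=h^0-\int_0^tG(h_\tau(s))\,ds,\qquad\|\hat h_\tau(t)-h_\tau(t)\|_1\le C\tau .
\]
By Lemma \ref{le:uniform} and the Arzel\`a--Ascoli theorem, along a sequence $\tau\to0$ both functions converge in $L^1(\T)$, locally uniformly in $t$, to a continuous map $h:[0,\infty)\to\mathcal S$. By Proposition \ref{pro:G}, $G(h_\tau(s))$ is bounded in $L^1$ and converges weakly to $G(h(s))$ for every $s>0$. The map $s\mapsto G(h(s))$ is bounded and weakly continuous in $L^1$, hence locally Bochner integrable. Therefore
\[
h(t)=h_0-\int_0^tG(h(s))\,ds .
\]
Thus $h$ is a strong solution. Its mean is constant because $\int G(h)\,dx=0$.

Now let $h_1,h_2$ have the regularity required in Definition \ref{def:sol}\,(1), and put $f_i=\partial_th_i+G(h_i)$. For convex $\psi\in C^1(\R)$, the chain rule and \eqref{eq:accr} give
\begin{equation}\label{eq:contraction}
\frac{d}{dt}\int\psi(h_1-h_2)\,dx\le\int\psi'(h_1-h_2)(f_1-f_2)\,dx\qquad\text{for a.e. }t .
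\end{equation}
For two solutions the right-hand side vanishes. This proves uniqueness and, after approximating a general convex $\psi$ locally uniformly, the remaining assertions. \qed

We record the case $\psi(s)=s_+^2$ of \eqref{eq:contraction} for later use:
\begin{equation}\label{eq:comparison}
f_1\le f_2\ \text{ and }\ h_1(0)\le h_2(0)\qquad\Longrightarrow\qquad h_1\le h_2 .
\end{equation}

\subsection{Proof of Theorem \ref{th:2}}
Let $0\le t_1<t_2$ and $w_\epsilon(x,t)=\epsilon^{-1}(h(x+\epsilon\theta,t)-h(x,t))$. Translates of solutions are solutions. Hence Theorem \ref{th:1} and Jensen's inequality give
\[
\int\psi(w_\epsilon(t_2))\,dx\le\int\psi(w_\epsilon(t_1))\,dx\le\int\psi(\theta\cdot\nabla h(t_1))\,dx .
\]
As $\epsilon\to0$, $w_\epsilon(t_2)\to\theta\cdot\nabla h(t_2)$ in $L^1$, and the first assertion follows by lower semicontinuity. The statements about $\|\nabla h\|_r$ and the area follow from the formulas
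\[
|\xi|^r=c_{d,r}\int_{\mathbb S^{d-1}}|\theta\cdot\xi|^r\,d\theta,\qquad
\la\xi\ra=c_d\int_{\mathbb S^d}|\theta\cdot(\xi,1)|\,d\theta,
\]
and from the limit $r\to\infty$. Estimate \eqref{eq:ht} is now a consequence of Proposition \ref{pro:G}\,(a).

Finally, let $G(h_0)\in L^q$ with $1<q<\infty$. Apply \eqref{eq:contraction} with $h_1=h$, $h_2\equiv h_0$ and $\psi(s)=|s|^q$. This yields $\|h(\tau)-h_0\|_q\le\tau\|G(h_0)\|_q$. By contractivity, $\|h(t+\tau)-h(t)\|_q$ obeys the same bound. It remains to let $\tau\to0$, and then $q\to\infty$ for the endpoint. \qed

\subsection{Proof of Theorem \ref{th:3}}
Put $w=h-\bar h_0$ and $Y(t)=\|w(t)\|_2^2$. By Proposition \ref{pro:G}\,(c),
\begin{equation}\label{eq:Y}Y'\le-2E(h).
\end{equation}
Hence $E(h(t_k))\to0$ along some sequence $t_k\to\infty$. Since $h(t_k)\in\mathcal S$, we may assume that $h(t_k)\Rightarrow h_\infty$. By Proposition \ref{pro:stab}, $E(h_\infty)=0$. Then $F(\nabla\Phi)=0$ and $A(\nabla\Phi)=0$ in $\Omega_{h_\infty}$, so that $G(h_\infty)=0$. The norm $\|h(t)-h_\infty\|_2$ is nonincreasing, and therefore it tends to $0$. Conversely, $G(h)=0$ implies $E(h)=0$ by Proposition \ref{pro:G}\,(c). Thus the equilibria are exactly the zeros of $E$.

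\smallskip
(i) Let $\omega(s)=s^q$ for $0\le s\le1$ and $\omega(s)=1+q(s-1)$ for $s>1$. By convexity, $F(\xi)\ge c\,\omega(|\xi|)$ for all $\xi$. Fix $t$, let $M=\|h_0\|_\infty$, and let $v=|\nabla\Phi|\mathbf 1_{\Omega_h}$. For a.e. $x$, the function $\Phi(x,\cdot)$ is absolutely continuous and $\Phi(x,h(x))=h(x)$.

Join $(x,h(x))$ to $(x+b,h(x+b))$ by two vertical segments and a horizontal segment at height $y$. Averaging over $b\in(0,1)^d$ and $y\in(-M-1,-M)$, we get
\[
|w(x)|\le\int_{-M-1}^{M}\Big(v(x,y)+\int v(x',y)\,dx'\Big)dy
+\sqrt d\int_{-M-1}^{-M}\int_{(0,1)^d}\int_0^1v(x+sb,y)\,ds\,db\,dy .
\]
The right-hand side is the integral of $v$ against a measure of mass $K=4M+2+\sqrt d$. Apply Jensen's inequality and integrate in $x$. Since $|w|\le K$, we obtain
\[
K^{-q}\|w\|_q^q=\int\omega(|w|/K)\,dx\le\int_\cC\omega(v)\,dz\le CE(h).
\]
If $q\ge2$, then \eqref{eq:Y} gives $Y'\le-cY^{q/2}$, and the stated rates follow. If $q<2$, then $\|w\|_q^q\ge cY$ because $w$ is bounded, so again $h_\infty=\bar h_0$.

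Let $q<2$ and $L=\|\nabla h_0\|_\infty<\infty$. By Theorem \ref{th:2}, $|w|\ge\frac12\|w\|_\infty$ on a ball of radius $\|w\|_\infty/(2L)$. This radius is at most $\sqrt d$, because $w$ has mean zero. Hence $\|w\|_\infty^{q+d}\le C\|w\|_q^q$, and
\[
Y\le\|w\|_\infty^{2-q}\|w\|_q^q\le C\big(\|w\|_q^q\big)^{\frac{d+2}{d+q}} .
\]
Thus $Y'\le-cY^{(d+q)/(d+2)}$. The exponent is less than $1$, so $Y$ vanishes after a finite time.

\smallskip
(ii) Put $L_\gamma=\gamma/\sqrt{1-\gamma^2}$. If $\|\nabla h\|_\infty\le L_\gamma$, the restriction of $y$ to $\Gamma_h$ is $\gamma$-Lipschitz for the distance of $\cC$. Extend it to $\Omega_h$ with the same Lipschitz constant, and by $y$ above $\Gamma_h$. The resulting element of $\cK_h$ has zero energy.

Conversely, let $E(h)=0$. Then $|\nabla\Phi|\le\gamma$ a.e. in $\Omega_h$, and $P=\Phi-y$ is Lipschitz in $\cC$. Since $P_y\le\gamma-1<0$ in $\Omega_h$, the set $\{P>0\}$ coincides with $\Omega_h$ up to a null set. For every unit vector $\nu$ with $\nu\cdot e\ge\gamma$ we have $\nu\cdot\nabla P\le0$ a.e. in $\cC$. Therefore $\{P>0\}$ is mapped into itself by the translations $-s\nu$, $s>0$. It is thus the subgraph of an $L_\gamma$-Lipschitz function. \qed

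\subsection{Proof of Theorem \ref{th:4}}
Here $A(e)=e$, so $m(k):=1-G(k)\ge0$ for all $k\in\X$ by Proposition \ref{pro:G}\,(c). The solution is Lipschitz in $x$ and continuous in $(x,t)$, and $h+t$ is nondecreasing in $t$. We may assume that $h_0(0)=0$.

\smallskip
\emph{Step 1: properties of the pressure.} Let $k$ be Lipschitz. Its potential is unique and continuous, and the pressure $P_k$ is nonnegative, as in Lemma \ref{le:green}. If $k_1\le k_2$, testing both equations with $(P_{k_1}-P_{k_2})_+$ shows that $P_{k_1}\le P_{k_2}$. Where $k$ is smooth, $P_k$ is $C^1$ up to $\Gamma_k$ by \cite[Theorem 1]{Lie}, and
\[
m(k)=\big(A(e)-A(e-aN_k)\big)\cdot N_k,\qquad a|N_k|=|\nabla P_k| .
\]
This expression is nondecreasing in $a$ and has a positive derivative at $a=0$. For bounded slopes it follows that
\begin{equation}\label{eq:m}
m(k)\ge c\min\{1,|\nabla P_k|\},\qquad m(k)\le C|\nabla P_k|\quad\text{as long as $|\nabla P_k|$ stays bounded.}
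\end{equation}

Let $\mathcal M^\pm$ be the Pucci operators with the constants $\min\{1,p-1\}$ and $\max\{1,p-1\}$. If $Q\in C^2$ and $\mathcal M^+(D^2Q)\le0$, then $y+Q$ is a weak supersolution of the $p$-Laplace equation. This is clear for the operator $\dv((\delta+|\nabla\Psi|^2)^{(p-2)/2}\nabla\Psi)$, and we let $\delta\to0$. The analogous statement holds for subsolutions. By weak comparison,
\[
\mathcal M^-(D^2P_k)\le0\le\mathcal M^+(D^2P_k)\qquad\text{in }\Omega_k
\]
in the viscosity sense. Hence $P_k$ satisfies the Harnack inequality \cite[Theorem 4.3]{CC}, and $P_k>0$ in $\Omega_k$. The usual radial barriers give the following bounds at a smooth point $z_0\in\Gamma_k$:
\begin{align}
|\nabla P_k(z_0)|&\le Cr^{-1}\sup_{B_{3r}(z_0)}P_k&&\text{if an exterior ball of radius $r$ touches $\Gamma_k$ at $z_0$,}\label{eq:ext}\\
|\nabla P_k(z_0)|&\ge cr^{-1}P_k(z_1)&&\text{if a ball $B_r(z_1)\subset\Omega_k$ touches $\Gamma_k$ at $z_0$.}\label{eq:int}
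\end{align}
Finally, for $q_\mu=y^2-\mu^2|x|^2$ we have
\begin{equation}\label{eq:q}
\operatorname{tr}\big(D^2F(e)D^2q_\mu\big)=2(p-1)-2d\mu^2=2d(\sigma_*^2-\mu^2).
\end{equation}

\smallskip
\emph{Step 2: proof of} (i). Choose periodic functions $k_0\ge h_0$ and $\varrho$ which are smooth away from $x=0$ and satisfy $k_0=-\sigma|x|$, $\varrho=|x|$ near $0$, with $\varrho>0$ for $x\ne0$. Put $k_s=k_0+s\varrho$ for $0\le s\le\sigma-\sigma'$. We claim that
\begin{equation}\label{eq:claim}
m(k_s)\le K\varrho\quad\text{a.e., with $K$ independent of $s$.}
\end{equation}

For small $r$, consider the truncated cone $D_r=\{-r<y<-(\sigma-s)|x|\}\subset\Omega_{k_s}$. In it $-y\ge2c_0|z|$ with a constant $c_0>0$ independent of $s$. The function $Q=|z|^\epsilon(-y-c_0|z|)$ satisfies $Q\ge c_0|z|^{1+\epsilon}$ and
\[
D^2Q=|z|^\epsilon\big(-c_0D^2|z|+O(\epsilon/|z|)\big).
\]
Hence $\mathcal M^+(D^2Q)<0$ for a small fixed $\epsilon>0$. The pressure is bounded on the base of the cone and vanishes on its lateral boundary. Comparison with a multiple of $Q$ gives $P_{k_s}\le C|z|^{1+\epsilon}$ near the origin.

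Next fix $\mu\in(\sigma_*,\sigma')$ and put $\tilde Q=\eta r^{-1}q_\mu$. In $D_r$ we have $\tilde Q\ge0$ and $|\nabla\tilde Q|\le C\eta$. By \eqref{eq:q} and the continuity of $D^2F$ at $e$, the function $y+\tilde Q$ is a supersolution for a small fixed $\eta>0$. On the base of $D_r$,
\[
\tilde Q\ge c\eta r\ge Cr^{1+\epsilon}\ge P_{k_s},
\]
provided that $r$ is small. Thus $P_{k_s}\le C|z|^2$ near the origin, uniformly in $s$. At each point $(x,k_s(x))$ with $x\ne0$ there is an exterior ball of radius $c\varrho(x)$. Then \eqref{eq:ext} gives $|\nabla P_{k_s}|\le C\varrho(x)$ at this point, and \eqref{eq:claim} follows from \eqref{eq:m}.

For $t\le t_0:=(\sigma-\sigma')/K$, the function $h^+=k_{Kt}-t$ satisfies
\[
\partial_th^++G(h^+)=K\varrho-m(k_{Kt})\ge0 .
\]
By \eqref{eq:comparison}, $h\le h^+$. Therefore $h(x,t)\le-t-\sigma'|x|$ near $x=0$. Since $h(0,t)\ge-t$, assertion (i) follows.

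\smallskip
\emph{Step 3: proof of} (ii). Choose a Lipschitz function $k_0\le h_0$ with $k_0=-\sigma|x|$ near $0$. Fix $\mu\in(\sigma,\sigma_*)$ and a small $\rho>0$. In the cone $\{-\rho<y<-\mu|x|\}$ consider $Q=\eta|y|^{-\epsilon}q_\mu$. There
\[
|\nabla Q|\le C\eta,\qquad D^2Q=\eta|y|^{-\epsilon}\big(D^2q_\mu+O(\epsilon)\big).
\]
By \eqref{eq:q}, $y+Q$ is a subsolution for small $\epsilon\in(0,1)$ and small $\eta>0$. The function $Q$ vanishes on the lateral boundary. The base of the cone is a compact subset of $\Omega_{k_0}$, so $Q\le P_{k_0}$ on it after decreasing $\eta$. Hence
\begin{equation}\label{eq:lower}
P_{k_0}(0,-r)\ge\eta\,r^{2-\epsilon}\qquad\text{for }0<r<\rho .
\end{equation}

Take $b\in C^\infty(\R^d)$ such that $b\ge-\sigma|x|$, $b(0)>0$, and $b=-\sigma|x|$ for $|x|\ge1$. For small $r$ put $k_r=rb(x/r)$ for $|x|\le r$, and $k_r=k_0$ elsewhere. Then $k_r\ge k_0$ and $|\partial_rk_r|\le C\mathbf 1_{\{|x|\le r\}}$. Near the origin, $\Omega_{k_r}$ is the dilation by $r$ of the fixed smooth domain $\{y<b(x)\}$.

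Since $P_{k_r}\ge P_{k_0}$, estimate \eqref{eq:lower}, the Harnack inequality and \eqref{eq:int} show that $|\nabla P_{k_r}|\ge cr^{1-\epsilon}$ on the part of the graph where $|x|\le r$. By \eqref{eq:m}, $m(k_r)\ge cr^{1-\epsilon}$ there. Let $r(t)=(\delta t)^{1/\epsilon}$, so that $r'=\delta\epsilon^{-1}r^{1-\epsilon}$. For small $\delta$ and small $t$, the function $h^-=k_{r(t)}-t$ satisfies
\[
\partial_th^-+G(h^-)=r'\,\partial_rk_r-m(k_r)\le0 .
\]
By \eqref{eq:comparison}, $h(0,t)+t\ge r(t)b(0)>0$ for small $t>0$. Since $h+t$ is nondecreasing, $h(0,t)+t>0$ for all $t>0$. \qed

\appendix
\section{Proofs of Propositions \ref{pro:approx} and \ref{pro:stab}}\label{sec:app}

\subsection{Proof of Proposition \ref{pro:approx}}
Let $j$ be an even nonnegative mollifier supported in the unit ball of $\R^{d+1}$. The function
\[
f(\xi,s)=\int F(\xi+s\eta)j(\eta)\,d\eta
\]
is convex in $(\xi,s)$ and even in $s$, hence nondecreasing for $s\ge0$. Therefore $f(\xi,\la\xi\ra/k)$ is convex in $\xi$. Changing variables so that $\xi$ appears only in the kernel, we see that this function is smooth and that its Hessian is bounded by $C_k\la\xi\ra^{p-2}$. Put
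\[
\tilde F_k(\xi)=f(\xi,\la\xi\ra/k)+k^{-1}\la\xi\ra^p,\qquad
F_k(\xi)=\tilde F_k(\xi)-\tilde F_k(0)-\nabla\tilde F_k(0)\cdot\xi .
\]
Then $F_k\ge0$, $F_k(0)=0$, and \eqref{eq:regular} holds. The growth bound on $A$ gives $|\tilde F_k-F|\le Ck^{-1}\la\xi\ra^p$. Convex $C^1$ functions which converge to a $C^1$ function have locally uniformly convergent gradients, so $\nabla\tilde F_k(0)\to0$. This proves \eqref{eq:Fk}. For large $k$, \eqref{eq:Fk} implies \eqref{eq:H} with a common constant depending only on $p$ and $\Lambda$. \qed

\subsection{Proof of Proposition \ref{pro:stab}}
Let $|h_k|,|h|\le M$, and let $\Phi_k$, $\Phi$ be potentials for $(F_k,h_k)$ and $(F,h)$. Put
\[
I_k(\Psi)=\int_{\{y<M\}}F_k(\nabla\Psi)\,dz,
\]
and define $I$ in the same way with $F$. Then $\Phi_k$ minimizes $I_k$ on $\cK_{h_k}$, and $I_k(\Phi_k)=E_k(h_k)+F_k(e)(M-\bar h_k)$. The same is true of $\Phi$ and $I$.

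\smallskip
\emph{Step 1: cutting off at large depth.} For every $\eta>0$ there is $C_\eta$ such that $|A|\le\eta+C_\eta F$. This follows from the growth conditions and from the fact that $A$ is continuous and vanishes on the compact set $\{F=0\}$.

Let $\chi_R(y)$ equal $1$ for $y\ge-M$ and $0$ for $y\le-M-R$, and let it be linear in between. Put $\Psi=\chi_R\Phi\in\cK_h$ and $\zeta=\chi_R'\Phi e$. By convexity,
\[
F(\nabla\Psi)\le F(\chi_R\nabla\Phi)+A(\nabla\Psi)\cdot\zeta\le F(\nabla\Phi)+|\zeta|\big(\eta+C_\eta F(\nabla\Psi)\big).
\]
Since $|\zeta|\le M/R$ and $\int|\zeta|\,dz\le M$, we have $(1-C_\eta M/R)\,I(\Psi)\le I(\Phi)+\eta M$. Thus $I(\Psi)$ can be made arbitrarily close to $I(\Phi)$.

\smallskip
\emph{Step 2: the upper bound.} Fix such a $\Psi$ and $\delta>0$. The function $\Psi^\delta(x,y)=\Psi(x,y+\delta)-\delta$ equals $y$ a.e. in $\{y>h-\delta\}$, and $I(\Psi^\delta)=I(\Psi)+\delta F(e)$. Set
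\[
\theta_k=\min\big\{1,\big(2\delta^{-1}(h-h_k)-1\big)_+\big\},\qquad
\Psi_k=\Psi^\delta-\theta_k(x)\chi_1(y)\,(\Psi^\delta-y).
\]
If $y>h_k(x)$, then either $y>h(x)-\delta$ or $\theta_k(x)=\chi_1(y)=1$. Hence $\Psi_k\in\cK_{h_k}$.

The function $\theta_k$ vanishes outside the set $\{h-h_k>\delta/2\}$, whose measure tends to zero. By the equi-integrability of $|\nabla h_k|^p$, we have $\theta_k\to0$ in $W^{1,p}(\T)$. The function $\chi_1(\Psi^\delta-y)$ is bounded, has compact support and belongs to $W^{1,p}(\cC)$. Therefore $\Psi_k-\Psi^\delta\to0$ in $W^{1,p}(\cC)$. In $\{y<M\}$, all the gradients $\nabla\Psi_k$ vanish outside one fixed slab, so \eqref{eq:Fk} gives $I_k(\Psi_k)\to I(\Psi^\delta)$. By Step 1, and since $\delta$ is arbitrary,
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}I_k(\Phi_k)\le I(\Phi).
\end{equation}

\smallskip
\emph{Step 3: convergence of the energies.} The functions $\Phi_k$ are bounded in $W^{1,p}$ on every slab. Along a subsequence they converge there weakly in $W^{1,p}$ and strongly in $L^p$ to some $\tilde\Phi$. Since $h_k\to h$ in $L^1$, we have $\tilde\Phi\in\cK_h$. By \eqref{eq:Fk} and convexity, on every slab $S$
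\[
\liminf_{k\to\infty}\int_SF_k(\nabla\Phi_k)\,dz\ge\int_SF(\nabla\tilde\Phi)\,dz .
\]
Because $F_k\ge0$, the same inequality holds on the sets $\{y<-R\}$. Together with \eqref{eq:limsup}, this shows that $\tilde\Phi$ is a minimizer, that $E_k(h_k)\to E(h)$, and that the energies converge on every slab $S=\T\times(-R,M)$.

\smallskip
\emph{Step 4: convergence of the fluxes.} By Step 3, \eqref{eq:Fk} and weak convergence, the nonnegative functions
\[
F(\nabla\Phi_k)-F(\nabla\tilde\Phi)-A(\nabla\tilde\Phi)\cdot(\nabla\Phi_k-\nabla\tilde\Phi)
\]
tend to zero in $L^1(S)$, and a.e. along a further subsequence. At a point of convergence, the sequence $\nabla\Phi_k$ is bounded by \eqref{eq:H}. At each of its limit points $\xi$, the function $F$ touches its tangent plane at $\nabla\tilde\Phi$. Hence $A(\xi)=A(\nabla\tilde\Phi)$.

Since $\nabla F_k\to A$ locally uniformly, $\nabla F_k(\nabla\Phi_k)\to A(\nabla\tilde\Phi)$ a.e. in $S$. These fields are bounded in $L^{p'}(S)$, so
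\[
\mathbf 1_{\Omega_{h_k}}\nabla F_k(\nabla\Phi_k)\to\mathbf 1_{\Omega_h}A(\nabla\tilde\Phi)\qquad\text{in }L^1(S).
\]
By Lemma \ref{le:potential}, $A(\nabla\tilde\Phi)=A(\nabla\Phi)$. Formula \eqref{eq:G} now gives $G_k(h_k)\to G(h)$. The limits do not depend on the subsequence, which completes the proof. \qed

\end{document}
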